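\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\HHH}{\mathscr{H}}
\newcommand{\EEE}{\mathscr{E}}
\newcommand{\RRR}{\mathscr{R}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\g}{\operatorname{g}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{case}[theorem]{}
\numberwithin{equation}{theorem}

\title{Terminal Fano threefolds of large Fano index and large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify terminal Fano threefolds of Fano index $\ge 3$ and genus $\ge 16$, assuming neither $\QQ$-factoriality nor Picard number one. They form sixteen families, one of which has Picard number two. Those of genus $\ge 19$ are weighted hypersurfaces, and this bound is optimal.
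\end{abstract}
\maketitle

\section{Introduction}
By a \textit{Fano threefold} we mean a complex projective threefold $X$ with terminal singularities and ample $-K_X$. It is \textit{$\QQ$-Fano} if $\rk\Cl(X)=1$, that is, if it is $\QQ$-factorial and $\rho(X)=1$. Its \textit{Fano index} $q(X)$ is the largest $q$ such that $-K_X\sim_{\QQ}qA$ for a Weil divisor $A$. Its \textit{genus} is $\g(X):=\dim|-K_X|-1$.

Prokhorov \cite{Pro13} classified $\QQ$-Fano threefolds of index $3\le q\le 9$ and large genus. Combined with \cite{Pro10} and \cite{Pro16}, his theorem gives the following. (For $q\ge7$ these papers also cover some smaller genera.)

\begin{theorem}[Prokhorov]\label{known}
Let $X$ be a $\QQ$-Fano threefold of index $q$ and genus $g$. Assume that $q=3$, $g\ge21$, or $q=4$, $g\ge22$, or $q=5$, $g\ge19$, or $q\ge6$, $g\ge16$. Then $X$ is one of the varieties $1^o$--$14^o$ below.
\end{theorem}

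The condition $\rk\Cl(X)=1$ is lost under degenerations and under covers \'etale in codimension one, so it is desirable to remove it. We do this, and we lower the bounds for $q=3,4,5$.

\begin{theorem}\label{main}
Let $X$ be any Fano threefold with $q(X)\ge3$ and $\g(X)\ge16$. Then $\Cl(X)$ is torsion free and $X$ belongs to the following table. All sixteen cases occur.
\end{theorem}

\begin{center}
\begin{tabular}{|r|l|c|c|c|l|}
\hline
&$X$&$q$&$\g$&basket&$h^0(A),h^0(2A),\dots$\\\hline
$1^o$&$\PP(1,3,4,5)$&13&18&$(3,4,5)$&$1,1,2,3,4,5$\\
$2^o$&$\PP(1,2,3,5)$&11&22&$(2,3,5)$&$1,2,3,4,6,8$\\
$3^o$&$X_6\subset\PP(1,2,3,4,5)$&9&18&$(2,4,5)$&$1,2,3,5,7,9$\\
$4^o$&$X_6\subset\PP(1,2,3^2,5)$&8&17&$(3,3,5)$&$1,2,4,5$\\
$5^o$&$X_6\subset\PP(1,2^2,3,5)$&7&17&$(2,2,2,5)$&$1,3,4,7$\\
$6^o$&$\PP(1^2,2,3)$&7&29&$(2,3)$&$2,4,7,11,16,23$\\
$7^o$&$X_6\subset\PP(1^2,2,3,5)$&6&22&$(5)$&$2,4,7,11$\\
$8^o$&$X_6\subset\PP(1^2,2,3,4)$&5&16&$(2,4)$&$2,4,7,12$\\
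$9^o$&$X_4\subset\PP(1^2,2^2,3)$&5&21&$(2,2,3)$&$2,5,9,15$\\
$10^o$&$\PP(1^3,2)$&5&32&$(2)$&$3,7,13,22$\\
$11^o$&$X_4\subset\PP(1^3,2,3)$&4&22&$(3)$&$3,7,14$\\
$12^o$&$\PP^3$&4&33&$\varnothing$&$4,10,20$\\
$13^o$&$X_3\subset\PP(1^4,2)$&3&21&$(2)$&$4,11$\\
$14^o$&$X_2\subset\PP^4$&3&28&$\varnothing$&$5,14$\\\hline
$15^o$&$V$, see \ref{exV}&5&18&$(7)$&$2,4,8,13$\\
$16^o$&$U_1$, $U_2$, see \ref{exU}&3&17&$(2,2,4)$&$3,9$\\\hline
\end{tabular}
\end{center}
\medskip

The threefold $V\subset\PP(1^2,2,3^2,4,5,7)$ is a $\QQ$-Fano compactification of $\CC^3$. The threefolds $U_i$ have Picard number $2$.

\begin{corollary}
Let $X$ be a Fano threefold with $q(X)\ge3$. If $\g(X)\ge19$, then $X$ is a weighted projective space or a weighted hypersurface. If $\rho(X)>1$, then $\g(X)\le17$. Both bounds are optimal.
\end{corollary}

Further varieties appear in genus $15$ (see \ref{ex15}). We do not classify those of genus $\le15$.

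Some results without the assumption $\rk\Cl(X)=1$ were known. Campana--Flenner \cite{CF} and Sano \cite{Sano} treated the case where the Gorenstein index is less than $q(X)$. Numerical restrictions for large index are given in \cite[\S3]{Pro10}. The closest statement is in \cite[\S3]{Pro24}: a terminal weak Fano threefold with $-K\sim4B$, $\dim|B|\ge2$ and genus $>22$ is $\PP^3$. From there we take the idea of studying the last divisorial contraction of a minimal model program.

For $\QQ$-Fano threefolds (\S\ref{s4}) we use the Sarkisov links of Alexeev and Prokhorov \cite{Ale}, \cite{Pro10}, \cite{Pro13}. The inequality of H.~Liu and J.~Liu \cite{LL} makes a new computer search unnecessary. In higher rank, either some divisor on $X$ can be contracted, or $X$ has two rational $\PP^2$-fibrations. In the first case (\S\ref{s5}), a second minimal model program, run in the opposite direction, bounds the orders of vanishing along that divisor. This forces a large drop of the genus. In the second case (\S\ref{s6}) we determine the Cox ring by means of a locally nilpotent derivation.

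\section{Preliminaries}
\begin{case}\textbf{Notation.}\label{notation}
If $-K_X\sim qA$, we put $R(X):=\bigoplus_tH^0(X,tA)$, $h_t:=h^0(X,tA)$ and $g:=\g(X)$. The valuation of a divisor $E$ over $X$ is $v_E$ and its discrepancy is $a(E,X)$.

If $\Cl(X)$ is free, then the Cox ring is factorial, and its canonical module is generated by a top form $\Omega$ of degree $-K_X$. The \textit{Jacobian} $J(f_1,\dots,f_n):=df_1\wedge\dots\wedge df_n/\Omega$ is an element of this ring of degree $K_X+\sum\deg f_i$.

The Gorenstein index is prime to $q$ \cite[Lemma 3.1]{Pro10}. So $|tA|$ is free for some $t$ prime to $q$, and therefore
\begin{equation}\label{nopoint}
\text{there is no graded surjection $R(X)\to\CC[\xi]$ with $\deg\xi=q>1$.}
\end{equation}
\end{case}

\begin{case}\textbf{Riemann--Roch} \cite{Reid}.
Let $-K_X\sim qA$ with $q\ge3$. A basket point $P=\frac1r(1,-1,b)$ is denoted by $r_c$, where $qc\equiv\pm b\bmod r$ and $0<c\le r/2$. Put $\sigma:=\sum c$ and $F_r(x):=\bar x(r-\bar x)/2r$, where $\bar x$ is the residue mod $r$. Then
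\[
\chi(tA)=1+\frac{t(t+q)(2t+q)}{12}A^3+\frac t{12q}\Bigl(24-\sum\Bigl(r-\frac1r\Bigr)\Bigr)+\sum c_P(tA),
\]
where $c_P(D)=-i(r^2-1)/12r+\sum_{j=0}^{i-1}F_r(jb)$ if $D\sim iK_X$ at $P$. By vanishing, $\chi(tA)=h_t$ for $t>-q$. In particular $\chi(-A)=0$, so the basket determines $A^3$ and all $h_t$.

We have $\chi(tA)+\chi(-tA)=2+\frac12qt^2A^3-\sum F_r(tc)$. Hence, for $0<t<q$,
\begin{gather}
h_t=2+t^2(h_1-2)+\sum G_t,\qquad g=1+q^2(h_1-2)+\sum G_q,\label{RR}\\
-K_X^3=2g-2+\sum b(r-b)/r.\label{deg}
\end{gather}
Here $G_t:=t^2F_r(c)-F_r(tc)$, that is,
\[
G_2=c,\quad G_3=\min(3c,r),\quad G_4=\min(6c,2c+r),\quad G_5=\min(10c,5c+r,3r).
\]
Every $\QQ$-Fano threefold satisfies $c_1^3<3c_1c_2$ \cite{LL}. Since $c_1c_2=24-\sum(r-1/r)$, this gives
\begin{equation}\label{KM}
\sum(3r+1-4/r)<74-2g\qquad\text{if $\rk\Cl(X)=1$.}
\end{equation}
\end{case}

\begin{theorem}[\cite{CF}, \cite{Sano}; see the table in {\cite[\S2]{Pro24}}]\label{sano}
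Theorem \ref{main} holds if the Gorenstein index of $X$ is less than $q(X)$.
\end{theorem}

\begin{case}\textbf{Divisorial contractions.}\label{div}
Let $f\colon Y\to X$ be a birational morphism of terminal threefolds such that the exceptional locus is a prime divisor $E$ and $-K_Y$ is $f$-ample. Put $\alpha:=a(E,X)$. If $f(E)$ is a curve, then $\alpha=1$.
\begin{enumerate}
\item[(i)] If $f(E)$ contains a point $\frac1r(1,a,r-a)$, $r>1$, then $f$ is the blowup with these weights and $\alpha=1/r$ \cite{Kaw96}.
\item[(ii)] If $f(E)$ is a smooth point, then $f$ is a weighted blowup with weights $(1,a,b)$, where $a\le b$ are coprime and $\alpha=a+b$ \cite{Kaw01}.
\item[(iii)] If $f(E)$ is a point of type $\mathrm{cA}/r$, $r>1$, with $n$ basket points, then $\alpha\le n/r$. At other points of index $r>2$ one has $\alpha=1/r$ \cite{Kaw05}, \cite[Lemma 2.6]{Pro13}.
\item[(iv)] If $f(E)$ is a singular $\mathrm{cA}$-point with Milnor number $\le4$ and $\alpha\ge3$, then $\alpha=4$ and $f$ is the $(1,5,3,2)$-blowup of $xy+z^2+t^3=0$.
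\end{enumerate}
Assertion (iv) follows from the classification of Kawakita and Yamamoto \cite[Table 2]{Pae}. The other entries with $\alpha\ge3$ are $E_6$ and $xy+\phi(z,t)$ with $\phi\in(z,t^3)^2$, and their Milnor numbers are $\ge5$.
\end{case}

\begin{lemma}\label{contr}
Let $X$ be a Fano threefold and let $\HHH:=\frac1N|-NK_X|$, where $N>1$ and $-NK_X$ is very ample. Let $X\dashrightarrow W$ be a birational contraction to a normal projective $\QQ$-Gorenstein variety. Then $a(G,W)-v_G(\HHH_W)=a(G,X)$ for every divisor $G$ over $W$, and $W$ is terminal. Moreover, $W$ is isomorphic in codimension one to a Fano threefold of genus $\ge\g(X)$.
\end{lemma}
\begin{proof}
The equality holds because $K_X+\HHH\sim_\QQ0$. It gives $a(G,W)>0$ if $G$ is exceptional over $X$. If $G\subset X$ is contracted on $W$, then $v_G(\HHH_W)>0$, since the map defined by $N\HHH$ does not contract $G$. For the same reason the map from $W$ to its anticanonical model, which exists by \cite{BCHM}, contracts no divisor. This model is terminal by the first part.
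\end{proof}

\begin{case}\textbf{A minimal counterexample.}\label{min}
Fano threefolds are bounded and satisfy $\sum(r-1/r)\le24$ \cite{KMMT}. Suppose that Theorem \ref{main} fails. In \S\S\ref{s4}--\ref{s6}, $X$ is a counterexample for which first $\g(X)$ is maximal, then $\rk\Cl(X)$ is minimal, and then $q:=q(X)$ is maximal.

The group $\Cl(X)$ is torsion free. Otherwise there is a cyclic cover $X^\sharp\to X$ by a Fano threefold, \'etale outside a finite set, with $-K_{X^\sharp}^3\ge2(2g-2)\ge60$. The sum in \eqref{deg} is at most $8$, so $\g(X^\sharp)\ge2g-5>g$. Hence $X^\sharp$ is in the table. It must be $\PP^3$ or $\PP(1^3,2)$, and the cover is double. But every involution of these spaces fixes a curve pointwise. Thus $-K_X\sim qA$.
\end{case}

\section{Examples}
General members of $1^o$--$14^o$ are well-known $\QQ$-Fano threefolds. We construct the remaining ones.

\begin{case}\textbf{The threefold $V$.}\label{exV}
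Let $\ell,x,y,z_1$ be variables of degrees $1,1,2,3$. Define elements $z_2,z_3,s,t$ of $\CC[\ell^{\pm1},x,y,z_1]$, of degrees $3,4,5,7$, by
\begin{gather}
\ell z_2=xz_1-y^2,\qquad \ell z_3=yz_1-x^2z_2,\label{eqV}\\
\ell s=z_1^2-xyz_2,\qquad \ell t=z_1s-yz_2^2-xz_2z_3.\notag
\end{gather}
Substitution gives
\begin{gather*}
xs=yz_3+z_1z_2,\qquad ys=xz_2^2+z_1z_3,\\
xt=z_2s+z_3^2,\qquad yt=z_3s+z_2^3,\qquad z_1t=s^2-z_2^2z_3.
\end{gather*}
Let $V$ be Proj of the ring generated by these eight elements. Its affine cone is smooth where $\ell\ne0$. Where $x\ne0$, it is the smooth hypersurface $y^3+\ell yz_2=x^3z_2+\ell xz_3$.

If $\ell=x=0$, then $y=z_1=0$, and either $z_2z_3\neq0$ or we are on the $t$-axis. In the first case we eliminate $\ell,z_1,s$. This leaves the hypersurface $z_3^3-z_2^4+t(yz_2-xz_3)=0$, which is smooth at such points. In the second case $z_2,z_3,s,t$ are local coordinates. So the only singularity of $V$ is $\frac17(3,4,5)$.

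The divisor $A=\{\ell=0\}$ is prime with complement $\CC^3$, so $\Cl(V)=\ZZ A$. In the chart $x\ne0$, with coordinates $\ell,x,y,z_3$, we have $\partial z_1/\partial z_3=-\ell^2/(x^3-\ell y)$. Hence $\Omega=\ell^{-2}d\ell\wedge dx\wedge dy\wedge dz_1$ and $-K_V\sim5A$. The basket is $(7_2)$, so $A^3=2/7$ and $\g(V)=18$.

Many Fano threefolds of codimension $4$ are constructed in \cite{CD}, and we do not claim that the example $V$ is new.
\end{case}

\begin{case}\textbf{The threefolds $U_i$.}\label{exU}
Give $s_0,s_1,t_0,t_1,w,w'$ the bidegrees $(1,0)$, $(2,0)$, $(0,1)$, $(0,1)$, $(1,1)$, $(1,2)$. Let $b$ be a binary quadratic form of rank $i\in\{1,2\}$. Define
\[
U_i:=\{s_0w'=w^2+s_1b(t_0,t_1),\ (s_0,s_1)\ne0,\ (t_0,t_1,w')\ne0\}/(\CC^*)^2.
\]
This is the GIT quotient for the character $(1,1)$, and all stabilizers are finite. The affine hypersurface is factorial because $w^2+s_1b$ is irreducible. So $U_i$ is projective and $\QQ$-factorial, $\Cl(U_i)\simeq\ZZ^2$, and $-K_{U_i}=(3,3)$ is ample.

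The point $s_0=w=t_0=t_1=0$ has type $\frac14(1,1,3)$. The other singular points are given by $s_0=w=w'=b=0$. They are two points $\frac12(1,1,1)$ if $i=2$, and one point of type $\mathrm{cA}/2$ if $i=1$. Thus $U_i$ is a Fano threefold of index $3$. Since $h_1=3$, formula \eqref{RR} gives $\g(U_i)=17$.
\end{case}

\begin{case}\textbf{Remark.}\label{ex15}
Take $\{x_0x_5=z^2+y^3+x_1^6\}\subset\PP(1^2,2,3,5)$ and blow up $(1:0:0:0:0)$ with weights $(1,1,2)$ on $x_1,y,z$. Let $H$ be the pull-back of $\OOO(1)$. The sections $x_1,z,x_5$ show that $H-\frac35E$ is nef. So $-K=3(2H-E)$ is ample, and we get a Fano threefold with $q=3$, $\rho=2$ and genus $15$.
\end{case}

\section{Case $\rk\Cl(X)=1$}\label{s4}
Here $\Cl(X)=\ZZ A$ and $R:=R(X)$ is factorial. By Theorem \ref{known}, $q=3$, $4$ or $5$, with $g\le20$, $21$ or $18$, respectively. By Theorem \ref{sano}, the Gorenstein index exceeds $q$. The right-hand side of \eqref{KM} is at most $42$.

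\begin{lemma}\label{num}
$X$ has a point of index $>q$, and one of the following holds:
\begin{enumerate}
\item[(i)] $q=3$, $h_1=3$, $h_2\ge8$;
\item[(ii)] $q=4$, $h_1=2$, $h_2\ge5$;
\item[(iii)] $q=5$, $(h_1,\dots,h_4)=(2,4,8,13)$, and the basket is $(7_2)$;
\item[(iv)] $q=5$, $(h_1,\dots,h_4)=(2,4,7,12)$, and the basket is $(2,r_1)$ with $r\in\{6,9,11\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The upper bounds for $h_1$ follow from \eqref{RR}. For $q\le4$, a point of index $>q$ exists because the Gorenstein index exceeds $q$ and is prime to it.

Let $q=3$. If $h_1\le2$, then $\sum G_3\ge15$. By \eqref{KM} the basket then has at least four points of index $2$, and it is $(2^4,7_3)$, $(2^5,5_2)$ or $(2^8)$. The equation $\chi(-A)=0$ gives $A^3=-10/7$, $-21/10$ or $-2$, which is absurd. So $h_1=3$ and $\sum G_3\ge6$, whence $\sigma\ge2$.

Let $q=4$. If $h_1\le1$, then $2\sum r\ge\sum G_4\ge31$, contrary to \eqref{KM}. So $h_1=2$ and $\sum G_4\ge15$, whence $\sigma\ge3$.

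Let $q=5$. The equality $2\chi(-2A)-\chi(-A)=0$ reads $\sum\varepsilon(P)=1$, where
\[
\varepsilon(P):=\tfrac14(r-1/r)+10c_P(-2A)-5c_P(-A).
\]
For $r\le12$ one finds $\varepsilon(r_1)=0,1,-1,0$ when $r\equiv1,2,3,4\bmod5$. The values at $7_2,7_3,8_3,9_2,9_4$ are $1,6,-6,0,5$.

Suppose that $h_1\le1$. Then $\sum G_5\ge40$, so $\sum r\ge14$. If some $r\ge11$, then \eqref{KM} leaves only $(2,12_5)$. In this case $g=18$, and \eqref{KM} fails. If all $r\le9$, then \eqref{KM} and $\sum\varepsilon=1$ leave only $(2,4,4,4)$ and $(2,6,6)$. For these $\sum G_5<40$.

Hence $h_1=2$ and $15\le\sum G_5\le17$. Since $6c\le G_5\le10c$, we get $\sigma=2$. Now \eqref{KM} and $\sum\varepsilon=1$ leave the stated baskets and $(2,4)$. The last one is excluded by Theorem \ref{sano}.
\end{proof}

\begin{case}\textbf{Construction} (\cite{Ale}, \cite[\S4]{Pro10}).
The system $|A|$ has no fixed components. Since $X$ has a point of index $>q$, its canonical threshold is at most $1/2$ \cite[Lemma 4.2]{Pro10}. An extremal blowup computing this threshold starts a Sarkisov link
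\[
X\xleftarrow{\ f\ }Y\dashrightarrow\bar Y\xrightarrow{\ \bar f\ }\hat X.
\]
Here $\bar f$ is a Mori contraction, and the $f$-exceptional divisor $E$ becomes $\bar f$-ample. We use the same letters for divisors on $Y$ and $\bar Y$.

Let $\alpha:=a(E,X)$ and let $M=f^*A-\beta E$ be the transform of a general member of $|A|$. Then $\Cl(Y)=\ZZ M\oplus\ZZ E$, $\beta\ge2\alpha$, and
\[
-K_Y\sim qM+aE,\qquad a=q\beta-\alpha\ge(2q-1)\alpha.
\]
Since $\beta\le2a/(2q-1)$, we have
\begin{equation}\label{sec}
R_t=H^0(tM+jE)\quad\text{for all }j\ge\lfloor2ta/(2q-1)\rfloor.
\end{equation}
If $f(E)$ is a cyclic quotient point of index $r$, then $\alpha=1/r$, so
\begin{equation}\label{cong}
ar\equiv-1\bmod q.
\end{equation}
In particular, $a\ne2$ if $q=4$. Indeed, otherwise $\alpha\le2/7$ and $r\alpha$ is even, so $f(E)$ has index $r\ge7$. By \eqref{KM} only one basket point has this index. Hence $f(E)$ is a cyclic quotient, contrary to \eqref{cong}.
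\end{case}

\begin{proposition}
The contraction $\bar f$ is not birational.
\end{proposition}
\begin{proof}
Assume that it is. Let $\Theta$ be the ample generator of $\Cl(\hat X)$ modulo torsion, and write $\hat M\sim_\QQ s\Theta$, $\hat E\sim_\QQ e\Theta$. Then $\hat q:=q(\hat X)=qs+ae$.

Suppose that $\alpha\ge1$, so that $a\ge2q-1$ and $\hat q\ge8$. By \cite[Theorem 1.4(vi), Proposition 3.6]{Pro10} we get $s\ge2$ and $\hat q\ge11$, and then $s\ge3$ if $q=3$. So $\hat q\ge14$. This forces $s\ge5$ and $\hat q>19$, which is impossible.

Thus $\alpha<1$, and so $\g(\hat X)\ge g$. By \ref{min}, $\hat X$ is in the table. The conditions $h^0(s\Theta)\ge h_1$ and $\hat q>qs$ leave these possibilities:
\[
\begin{array}{c|l|l|l|l}
&s=1&s=2&s=3&s=4\\\hline
q=3&10^o,\ 11^o,\ 12^o&5^o,\ 6^o&2^o&1^o\\
q=4&6^o\text{--}10^o,\ 15^o&2^o,\ 3^o&1^o&\\
q=5&6^o,\ 7^o&2^o&&
\end{array}
\]
If $a=1$, then $h_t\le h^0(ts\Theta)$ for $t<q$ by \eqref{sec}. This excludes $7^o$, $8^o$, $11^o$ and $15^o$. It also shows that $a\ge2$ for $6^o$ with $s=1$, and for $10^o$ with $q=3$. For $3^o$ and $9^o$ it gives $h_2=5$ and $h_3\le9$. Then the basket is $(7_3)$ and $g=14$, a contradiction.

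Let $F$ be the $\bar f$-exceptional divisor. Put $v:=v_F$, $\gamma:=v(\hat M)$ and $\delta:=v(\hat E)$. The image of $F$ in $\Cl(X)$ is $eA$, so $F\sim eM-sE$. Hence
\[
s\delta-e\gamma=1,\qquad a(F,\hat X)=q\gamma+a\delta.
\]
The space $H^0(tM+jE)$ consists of the forms of degree $ts+je$ with $v\ge t\gamma+j\delta$.

\emph{Case $5^o$.} Here $\hat M$ is general in $|2\Theta|$, whose only base point has index $5$. This point is not in $\bar f(F)$, because $a(F,\hat X)\ge\delta\ge1/2$. So $\gamma=0$, $\delta=1/2$, and $\bar f(F)$ is a point of index $2$. All cubics vanish there. Thus $h_1=h^0(M+E)=4$, a contradiction.

In the remaining cases $\hat X$ is a weighted projective space. The variety $\bar Y$ is not toric, since otherwise $X$ would be $\PP^3$ or $\PP(1^3,2)$. By \ref{div}(i), $\bar f(F)$ lies in the smooth locus. So $\gamma$ and $\delta$ are integers, and $\bar f(F)$ is a point if $\gamma>0$.

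\emph{Cases $1^o$, $2^o$.} Let $x_i$ be the coordinate of degree $i$. Since $s>1$, we have $\gamma>0$. Since $h^0(s\Theta)=h_1$, the point $\bar f(F)$ lies on the line $x_1=x_s=0$. The prime divisor $\hat E$ contains it, and its degree $e\le3$ is prime to $s$. Hence $\hat E=\{x_1=0\}$ and $\gamma=s\delta-1$.

If $q=3$, the form $x_1x_{s-1}$ gives $\gamma\le\delta$, which is false. If $q\ge4$, then $v(x_s)=\gamma$. For $2^o$, the forms $x_5$, $x_2x_3$, $x_1^2x_3$ have distinct values $<2\gamma+\delta$. For $1^o$, the forms $x_1x_5$, $x_1^2x_4$ have distinct values $<2\gamma$. In both cases $h_2\le3$, a contradiction.

\emph{Case $6^o$.} Let $x_0,x_1,y,z$ be the coordinates. Here $e=1$, say $\hat E=\{x_1=0\}$. First let $s=1$, so that $a\in\{2,3\}$. If $\gamma=0$, then $\bar f$ is the $(1,1,a-1)$-blowup of a point off the line $x_0=x_1=0$. This is toric in suitable coordinates. If $\gamma>0$, then $v(x_0)=\gamma$, $v(x_1)=\gamma+1$, and $h_2=h^0(2M+E)=3$. Both are impossible.

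Now let $s=2$. Then $H^0(M)$ consists of the quadrics through the point $\bar f(F)$. Since $\hat M$ is irreducible, $x_0\ne0$ there. The form $x_0x_1$ gives $\gamma\le\delta$, so $\gamma=\delta=1$ and the weights are $(1,1,3)$. Then $h_1=h^0(M+E)\ge7-3$, a contradiction.

\emph{Case $10^o$.} If $q=3$, then $a=2$, $\gamma=0$, and $\bar f$ is the ordinary blowup of a point, which is toric. Let $q=4$. Then $\gamma>0$, and we may take $\bar f(F)=(1:0:0:0)$ with $v(x_1)=\gamma$, $v(x_2)=\gamma+1$. If $\gamma=1$, the weights are $(1,1,5)$ and $h_2=4$. If $\gamma\ge2$, the forms $x_0^2,y,x_0x_1,x_0x_2$ have values $0,1,\gamma,\gamma+1$, so $h_2\le3$. Both contradict Lemma \ref{num}.

\emph{Case $12^o$.} Here $\hat M$ is a general plane through a point, so $\gamma=1$ and $\delta=2$. The weights $(1,1,4)$ give $h_2=7$, and the weights $(1,2,3)$ give $h^0(E)=2$. Both are impossible.
\end{proof}

So $\bar f$ is a fibration. Its general fibre contains a curve of anticanonical degree $\le3$. Hence $M$ is vertical and $a\le3$.

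\begin{case}\textbf{Subcase $\hat X\simeq\PP^1$.}
Here $M$ is a fibre, so $h_1=2$ and $h_2>h^0(2M)$. By \eqref{sec} we get $a=3$, and then $q=4$ by \eqref{cong}. The general fibre is $\PP^2$, and $E$ cuts out a line on it.

Let $x_0,x_1$ be a basis of $R_1$. The $\CC[x_0,x_1]$-modules $T_j:=\bigoplus_tH^0(tM+jE)$ are free of rank $\binom{j+2}2$. Since $h_2\ge5$, the module $T_1$ has a basis $1,y_1,y_2$ with $\deg y_i=2$. So $h_2=5$ and $\sigma=3$. The Jacobian $J:=J(x_0,x_1,y_1,y_2)$ is nonzero of degree $2$.

We claim that $h_3\le10$. Otherwise $T_2$ has a basis of degrees $0,2,2,3,3,3$. Then the determinant $D$ of $S^2T_1\subset T_2$ is a binary cubic. Let $x_0$, say, be a factor of $D$ of multiplicity $\mu$. The elements $x_1^2,y_1,y_2$ are linearly independent in the domain $R/(x_0)$. So they satisfy at most one quadratic relation there, and it is nondegenerate. Hence $T_2/S^2T_1$ is cyclic over $\CC[x_0,x_1]_{(x_0)}$. We obtain a quadratic polynomial $Q(y_1,y_2)$ over this ring, nondegenerate mod $x_0$, whose value is divisible by $x_0^\mu$. Since $J(x_0,x_1,Q,y_{3-i})=\pm J\,\partial Q/\partial y_i$, we get $x_0^\mu\mid J$. Thus $D\mid J$, which is absurd.

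So $\sum G_3\le8$. Since $g\ge16$, the basket is $(5_2,r_1)$ with $r\ge5$, and $g=16$. If $r=5$, then $\chi(-A)=0$ gives $A^3=1$, contrary to \eqref{deg}. So both non-Gorenstein points are cyclic quotients with $b\not\equiv\pm1$. Hence the plane $E$ has only one coordinate of weight $1$, and
\[
g+2=h^0(-K_Y)\le1+h^0(4M+2E)\le1+h_3+6\le17,
\]
a contradiction.
\end{case}

Therefore $\hat X$ is a surface, and $M$ is the pull-back of the generator of $\Cl(\hat X)$. The surface is $\PP^2$, $\PP(1^2,2)$, $\PP(1,2,3)$ or the quintic del Pezzo surface with an $A_4$-point \cite{MP}, \cite[\S4]{Pro10}. Comparing $h_1$, we find $\hat X\simeq\PP^2$ if $q=3$ and $\hat X\simeq\PP(1^2,2)$ otherwise. By \eqref{sec} and Lemma \ref{num}, $a\ne1$. So $a=2$, $q\ne4$, and $E$ has degree $1$ on the fibres.

\begin{case}\textbf{Subcase $q=3$.}
Outside finitely many fibres, $\bar Y$ is the projectivization of a rank $2$ bundle $\EEE$ on $\PP^2$, with tautological class $E$. The formula for $-K_Y$ gives $c_1(\EEE)=0$. So there is an exact sequence $0\to\OOO\to\EEE\to I_Z\to0$ with $Z$ finite, and $S^2\EEE/\EEE\simeq I_Z^2$. By \eqref{sec},
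\[
h^0(I_Z(1))=0,\quad h_2=6+h^0(I_Z(2)),\quad g+2\le10+h^0(I_Z(3))+h^0(I_Z^2(3)).
\]

A minimal subscheme of $Z$ not contained in a line is one of the following: three points; a double point and a point off its line; the scheme with ideal $(x,y)^2$; the scheme with ideal $(x-y^k,y^{k+1})$, $k\ge2$. In suitable coordinates, a cubic in the square of its ideal is a multiple of $xyz$, $xy^2$, $0$, $x^3$, respectively. So $h^0(I_Z^2(3))\le1$.

If $Z$ has length $\ge4$, then $h^0(I_Z(3))\le6$ and $g\le15$. So $Z$ has length $3$, $\sigma=3$ and $g=16$. Then $\sum G_3=6$, and all basket points have index $2$. This contradicts Lemma \ref{num}.
\end{case}

\begin{case}\textbf{Subcase $q=5$.}
Since $\alpha\le2/9$, \eqref{cong} shows that the basket is $(7_2)$. So $\beta=3/7$ and $E\simeq\PP(1,2,5)$, with coordinates $w,u,v$. Let $\Lambda:=\bigoplus H^0(tM)$ be the coordinate ring of $\PP(1^2,2)$.

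Restriction to $E$ embeds $\Lambda$ in $\CC[w,u,v]$, multiplying degrees by $3$. It also embeds $H^0(tM+E)/\Lambda_t$ in the forms of degree $3t-7$. For $t=3,4$ this is onto, since $h_3=8$ and $h_4=13$. So we can choose generators $\ell,x,y$ of $\Lambda$ and elements $z_1,z_2\in R_3$, $z_3\in R_4$ restricting to
\[
w^3,\quad wu,\quad wv+\kappa u^3,\quad w^2,\quad u,\quad v.
\]
Then $c_4:=xz_1-\ell z_2$ and $c_5:=yz_1-\kappa x^2z_2-\ell z_3$ lie in $\Lambda$.

We have $c_4\notin(\ell,x)\Lambda$, since otherwise factoriality gives $z_1\in\ell R_2+\Lambda=\Lambda$. If $\kappa=0$, then $c_5':=yz_2-xz_3\in\Lambda$ and $yc_4=xc_5-\ell c_5'$, a contradiction. After rescaling and adding elements of $\Lambda$ to $z_1,z_2$, we may therefore assume that $\kappa=1$ and $c_4=y^2$.

The substitution $y\mapsto y+\mu x^2$, $z_1\mapsto z_1+2\mu xy+\mu^2x^3$ preserves this normalization and changes $c_5$ by $3\mu xy^2$ modulo $(\ell,x^3)$. So we may assume that $c_5\in(\ell,x^3)\Lambda$. Adding $(\ell p,xp,p')$ to $(z_1,z_2,z_3)$, with suitable $p,p'\in\Lambda$, we reach $c_5=0$. Now \eqref{eqV} holds.

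The elements $s$ and $t$ of \ref{exV} lie in $R$, because their products with both $\ell$ and $x$ do. So $R$ contains the ring defining $V$. The baskets agree, hence the two rings agree in large degrees. Thus $X\simeq V$, contrary to the choice of $X$.
\end{case}

\section{Case of a contractible divisor}\label{s5}
From now on $\rk\Cl(X)\ge2$. By \cite{BCHM}, the minimal model program can be run for any divisor on a small $\QQ$-factorialization of a Fano threefold. All resulting models are terminal by Lemma \ref{contr}. Since $q\mid K$, an extremal fibration over a base of positive dimension must have general fibre $\PP^2$, and then $q=3$.

In this section we assume that some birational contraction of $X$ contracts a divisor. By a \textit{step} we mean a birational contraction $X_1\dashrightarrow X'$ of Fano threefolds which contracts exactly one divisor, where $X_1$ is $X$ or a birational contraction of $X$. By Lemma \ref{contr} there is a step with $X_1=X$. So the following gives a contradiction.

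\begin{proposition}\label{step}
For every step, $X_1$ is in the table.
\end{proposition}

\begin{case}\textbf{Set-up.}
By \ref{min}, $X'$ is in the table. Write $-K_{X'}\sim q'H$, where $q'=q(X')$ is a multiple of $q$. Let $E$ be the contracted divisor, $v:=v_E$ and $\alpha:=a(E,X')$. Let $\HHH$ be the system of Lemma \ref{contr} for $X_1$, transported to $X'$.

The divisor $E$ is crepant for $(X',\HHH)$. So it can be extracted by a morphism $Y\to X'$ with $-E$ relatively ample \cite{BCHM}. Then $Y$ and $X_1$ are isomorphic in codimension one. Hence $Y$ is terminal and \ref{div} applies.

Since $q\mid K_Y$, the centre of $E$ is a point $P$, and $\alpha\in\frac qr\ZZ$, where $r$ is the index of $P$. Each index occurs fewer than $q$ times in the basket of $X'$. All points of index $2$ are of type $\mathrm{cA}/2$: in cases $5^o$ and $9^o$, the equation contains the product of the last variable with one of degree $1$. So \ref{div}(iii) gives $r=1$. Thus
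\[
\alpha=qk,\qquad k\in\ZZ_{>0}.
\]

Put $d:=\g(X')-\g(X_1)$, so that
\begin{equation}\label{dmax}
d\le\g(X')-16.
\end{equation}
The number $d$ is the codimension of $\{v\ge\alpha\}$ in $H^0(q'H)$. Multiplying by a section not vanishing at $P$, we get
\begin{equation}\label{dmin}
d\ge h^0(tH)-h^0(tH-\alpha E)\quad\text{if $|(q'-t)H|$ is free at $P$.}
\end{equation}

Run the $(-E)$-MMP on a small $\QQ$-factorialization of $X_1$. It ends with a fibration $W\to Z$ on which $E$ is relatively ample. If $Z$ is a point, then $W$ is itself the target of a step. In this case put $q'':=q(W)$ and let $n\ge1$ be the class of $E$ in $\Cl(W)=\ZZ$. Otherwise put $q'':=3$ and let $n\ge1$ be the degree of $E$ on the fibre $\PP^2$.

Since $q'H\sim-K_Y+\alpha E$, the divisor $tH-jE$ has degree
\begin{equation}\label{push}
tq''/q'-(j-t\alpha/q')n
\end{equation}
on $W$, or on the fibre. When $Z$ is a point, this bounds $h^0(tH-jE)$ by an entry of the table. In all cases
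\begin{equation}\label{slope}
v(\phi)\le t(\alpha+q'')/q'\quad\text{for }0\ne\phi\in H^0(tH).
\end{equation}
Once a type has been excluded for $X'$ in all steps, it is also excluded for $W$.
\end{case}

\begin{case}\textbf{Cases $1^o$, $2^o$, $4^o$, $5^o$, $8^o$, $9^o$, $15^o$.}
Apply \eqref{dmin} and \eqref{push} with the following $t$:
\[
\begin{array}{c|ccccccc}
X'&1^o&2^o&4^o&5^o&8^o&9^o&15^o\\\hline
t&4\text{ or }5&6&2&3&1&3&2\\
d\ge&3&8-1&2&4&2&9-3&4
\end{array}
\]
In case $1^o$, one of $|9H|$, $|8H|$ is free at $P$. In the other cases $|(q'-t)H|$ is free at all Gorenstein points. Each bound contradicts \eqref{dmax}.
\end{case}

\begin{case}\textbf{Case $3^o$.}
The basket shows that the equation can be written as $x_1x_5+x_3^2+\lambda x_2x_4+\mu x_2^3=0$. It suffices to prove that $d\ge3$. The system $|5H|$ is free at $P$. So if $\alpha\ge9$, then $t=4$ gives $d\ge5$. If $x_1(P)\ne0$, then $P$ lies in a chart $\CC^3$ and $d\ge4$.

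In the remaining case $v(x_1)=1$ by \eqref{slope}. If $x_2(P)\ne0$, then $|7H|$, $|8H|$ and $|9H|$ are free at $P$. So $v$ takes the values $0,1,2$ on $H^0(9H)$. If $x_2(P)=0$, then $x_3=0$ and $x_4x_5\ne0$ at $P$, and the equation gives $v(x_2)=1$. Then $x_4x_5$, $x_1x_4^2$, $x_2^2x_5$ have values $0,1,2$.
\end{case}

\begin{case}\textbf{Case $7^o$.}
Now $q''\in\{3,6\}$ and $d\le6$. If $\alpha\ge6$, take $t=3$ for $q''=3$ and $t=4$ for $q''=6$. Both give $d\ge7$. So $\alpha=3$.

The equation is $x_0x_5=\phi(x_1,y,z)$, where $C=\{\phi=0\}\subset\PP(1,2,3)$ is a Weierstrass curve. By \ref{div}, $P$ is smooth and the weights are $(1,1,2)$. If $x_0(P)\ne0$, then $|6H|$ separates $2$-jets at $P$ and $d=7$. So $x_0(P)=0$, and $v(x_0)=1$ by \eqref{slope}. Hence $P$ lies over a smooth point $p\in C$.

Write a general member of $N\HHH\subset|6NH|$ as $\sum_{j\le i}x_5^j\psi_j(x_1,y,z)$, where $j\in\ZZ$ and $\psi_i\ne0$. Its multiplicity along the divisor of discrepancy $1/5$ over the point of index $5$ is $(6N-5i)/5$. This is less than $N/5$ by Lemma \ref{contr}. Thus $i>N$.

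Now degenerate by the action $(x_0,x_5)\mapsto(\tau^{-1}x_0,\tau x_5)$. The section tends to $x_5^i\psi_i$, and $P$ tends to the smooth point $x_0=x_5=0$ over $p$. Local coordinates there are $x_0,x_5,\xi$, where $\xi$ restricts to a parameter on $C$. They have distinct $\CC^*$-weights. A $(1,1,2)$-valuation is determined by a point and a cotangent line. So $v$ tends to a monomial valuation $v_0$ in these coordinates, with weights $1,1,2$ in some order. By semicontinuity, $v_0(x_5^i\psi_i)\ge3N$.

On the other hand, $v_0(\psi)\le v_0(\xi)\deg\psi$ for every form $\psi(x_1,y,z)$. For $\psi=\phi$ this is clear. For $\psi$ prime to $\phi$ it follows by restriction to $C$, which has degree $1$. Since $i>N$, we obtain
\[
v_0(x_5^i\psi_i)\le iv_0(x_5)+(6N-5i)v_0(\xi)<N\bigl(v_0(x_5)+v_0(\xi)\bigr)\le3N,
\]
a contradiction.
\end{case}

From now on $q=q'=q''$.

\begin{case}\textbf{Cases $11^o$, $13^o$, $16^o$.}
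In case $16^o$, the only base point of $|2H|$ has index $4$. So $t=1$ gives $d\ge3$, contrary to \eqref{dmax}.

In case $13^o$ the equation is $x_0y=\phi_3(x_1,x_2,x_3)$. By \ref{div}, $P$ is smooth and the weights are $(1,a,b)$ with $a<b$. The projection to $\PP^3$ has rank $\ge2$ at $P$, so some linear form $\ell$ has $0<v(\ell)\le a$. There is also a two-dimensional space of quadrics whose nonzero elements have $0<v\le a$. Multiplied by $\ell$, they lie in $\mathfrak m_P^2$ and have $v\le2a<\alpha$. Together with the $1$-jets this gives $d\ge6$, contrary to \eqref{dmax}.

In case $11^o$ the equation is $x_0z=y^2+\phi_4(x_1,x_2)$. By \ref{div}, the algebra $O:=\OOO_{X',P}/\{v\ge\alpha\}$ has length $\ge7$. Dehomogenize by a linear form not vanishing at $P$. By \eqref{push}, the image of $H^0(2H)$ in $O$ has dimension $\ge6$. Since $d\le6$, it equals the image of $H^0(4H)$. It is therefore a subalgebra containing all affine coordinates. So $O$ has length $6$, a contradiction.
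\end{case}

\begin{case}\textbf{Case $14^o$.}
Here $P$ is smooth and $d\le12$. If $k\ge3$, then $t=2$ gives $d\ge14$.

If $k=2$, the weights are $(1,1,5)$. Two linear forms have independent initial forms $\xi,\eta$ of weight $1$. By \eqref{slope}, a third has as initial form a binary form in $\xi,\eta$ of degree $2$ or $3$. So the initial forms of cubics include all binary forms of degree $\le3$, and two independent ones in each of the degrees $4$ and $5$. Again $d\ge14$.

Hence $k=1$. Then $A=H-E$ is nef on $Y$, so $X_1$ has Gorenstein index $2$. Theorem \ref{sano} applies.
\end{case}

\begin{case}\label{sym}
In the remaining cases $6^o$, $10^o$, $12^o$ we have $W\simeq X'$, and $X_1\dashrightarrow W$ is a step. Let $F,P',k',H'$ be its data corresponding to $E,P,k,H$. Both $A,E$ and $A,F$ are bases of $\Cl(X_1)$, so
\[
H\sim A+kE,\qquad H'\sim A+k'F,\qquad E+F\sim nA.
\]
The two steps play symmetric roles. The affine varieties $X'\setminus F$ and $W\setminus E$ are isomorphic in codimension one, so they have the same coordinate ring. If $|H|$ is free at $P$, then \eqref{dmin} gives
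\begin{equation}\label{dsym}
d\ge h^0\bigl((q-1)H\bigr)-h^0\bigl((q-1-kn)A+kF\bigr).
\end{equation}
In this case we take $P=(1:0:0:0)$.
\end{case}

\begin{case}\textbf{Case $12^o$.}
If $k=1$, then $A$ is nef on $Y$, the Gorenstein index is $3$, and Theorem \ref{sano} applies. So assume that $k,k'\ge2$. Since $d\le17$, \eqref{dsym} gives $k=k'=2$ and $n=1$. Thus $F=\{x_3=0\}$ with $v(x_3)=3$, and all other linear forms have $v\le2$. Also $h^0(2H-5E)=h^0(H'-F)=3$.

For the weights $(1,1,7)$, the only quadric with $v\ge5$ is $x_3^2$. So the weights are $(1,3,5)$, in coordinates $\xi,\eta,\zeta$. We may assume that $x_1,x_2$ have initial forms $\xi,\xi^2$. Quadrics surject onto $\OOO_P/\{v\ge5\}$, which has length $7$. Hence all $15$ monomials in $\xi,\eta$ of weight $\le7$ are initial forms of quartics.

Take a linear form with linear part $\zeta$. Subtracting multiples of $x_1^2$, $x_1x_2$, $x_2^2$, and of $x_1$ times a quadric with initial form $\eta$, we get a cubic with $v=5$ whose initial form involves $\zeta$. Its products with $x_0,x_1,x_2$ give three more conditions. So $d\ge18$, a contradiction.
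\end{case}

\begin{case}\textbf{Case $10^o$.}
Let $x_0,x_1,x_2,y$ be the coordinates. Here $d\le16$. If $k\ge2$, then \eqref{dsym} gives $k=2$, $n=1$ and $h^0(2A+2F)\ge6$, which forces $k'=1$. So by symmetry we may assume that $k=1$ and $k'\le2$. Since $H-2E\sim(1-n)A+F$, a linear form with $v\ge2$ exists only if $n=1$, and it is then the equation of $F$. We may assume that $v(x_1)=1$.

Suppose that $y$ can be chosen with $v(y)\ge2$. Then $A$ is nef on $Y$. For the weights $(1,1,4)$, Theorem \ref{sano} applies. For the weights $(1,2,3)$ we may take $v(x_2)\ge2$. Put $y':=x_0x_2$. Some nonzero combination $\phi$ of $y,y',x_1^2$ has $v\ge3$. Then $x_1,x_2,y,y'$ and $z:=x_0\phi$ generate a subring of $R(X_1)$ with the single relation $x_2z=y'\phi$. The basket of $Y$ is $(2,2,3)$, so the two rings have the same Hilbert series. Thus $X_1$ is of type $9^o$.

Suppose that there is no such $y$. Then the weights are $(1,1,4)$, $n=1$, $F=\{x_2=0\}$, $v(x_2)=2$, and the initial forms of $x_1,y$ are independent of weight $1$. So $h^0(A)=2$ and $h^0(2A)=4$. If $k'=2$, the affine coordinates at $P'$ have $v_F$-values $2,3,1$, which gives $h^0(2A)=3$. Hence $k'=1$ and $H'\sim2H-3E$.

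Since $|H'|$ is free at $P'$, some quadric $u$ prime to $x_2$ has $v(u)=3$. We may take $u=x_0x_2-x_1^2$. The coordinates on $W$ are $x_2^2$, $x_1x_2$, $u$ and a quartic $\psi$ with $v(\psi)\ge6$. Choose $\psi$ vanishing at $P'$, that is, divisible by $x_2$. Setting $x_2=1$, we have $\CC[x_0,x_1,y]=\CC[x_1,u,\psi]$ by \ref{sym}. Hence, up to a scalar,
\[
\psi=x_2\bigl(x_2y+\phi_3(x_0,x_1,x_2)\bigr),\qquad v(x_2y+\phi_3)\ge4.
\]
Modulo cubics with $v\ge4$ we have $\phi_3=\lambda x_0u+\mu x_0x_1x_2$, and $\lambda\ne0$. After changing $y$, the form $z:=x_0u-x_2y$ has $v\ge4$. So $v$ is monomial in $x_1,y,z$ with weights $1,1,4$.

The ring
\[
\CC[x_0,x_1,x_2,y,u,z]/(x_0x_2-x_1^2,\ x_0u-x_2y)
\]
is a four-dimensional domain, so it embeds in $\operatorname{gr}_vR(X')$. Its two relations lift to the definitions of $u$ and $z$, so it equals $\operatorname{gr}_vR(X')$. Send an element of $R(X_1)_t$ to its part of weight $t$, and set $x_0=x_1=x_2=u=0$. This is a surjection $R(X_1)\to\CC[yz]$ with $\deg yz=5$, contrary to \eqref{nopoint}.
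\end{case}

\begin{case}\textbf{Case $6^o$.}
Let $x_0,x_1,y,z$ be the coordinates. Here $d\le13$. A Fano threefold with $-K\sim7A$ and $h^0(A)\ge2$ has basket $(2,3)$ \cite[Lemma 3.9]{Pro10}, and then Theorem \ref{sano} applies. So assume that $h^0(A)\le1$.

If $P$ lies on the line $x_0=x_1=0$, then $k\ge2$, and $t=5$ gives $d\ge16-2$. So $|H|$ is free at $P$, and likewise $|H'|$ at $P'$. If $kn\ge3$, then \eqref{dsym} gives $d\ge16$. If $kn=2$, then $h^0(4A+kF)\le h^0(4H'-2F)\le9$ and $d\ge14$. Hence $k=k'=n=1$.

Thus $F=\{x_1=0\}$, $v(x_1)=2$ and $H'\sim2H-3E$. As in the previous case, we may take $v(y)=3$, and then $v(z)=1$. The coordinates on $W$ are $x_1^2$, $y$, $x_0x_1^3$ and a sextic
\[
x_1\bigl(x_1^2z+\phi_5(x_0,x_1,y)\bigr),\qquad v(x_1^2z+\phi_5)\ge7.
\]
Set $x_0=1$. The monomials in $x_1,y$ of value $\le6$ are $1,x_1,y,x_1^2,x_1y,x_1^3,y^2$, with values $0,2,3,4,5,6,6$. So, after rescaling $y$, some expression $x_1(x_1z-y)+\lambda y^2+\lambda'x_1^3$ has $v\ge7$. Hence $v(x_1z-y)\ge4$, and
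\[
u:=x_1z-y+\lambda yz+\lambda'x_1^2
\]
has $v(u)\ge5$. Therefore $v$ is monomial in $z,x_1,u$ with weights $1,2,5$.

Near $P$ the line $L=\{x_1=y=0\}$ is given by $x_1=u=0$. Let $\mu$ be the multiplicity of $\HHH$ along $L$. By Lemma \ref{contr}, $\mu<1$. Let $S\simeq\PP(1^2,3)$ be a general member of the pencil $\langle y,x_0x_1\rangle$. Write $\HHH|_S=\mu L+D$, where $D$ does not contain $L$. Then $D\cdot L=(7-\mu)/3$, while $v(\HHH)=7$ gives $(D\cdot L)_P\ge7-5\mu$. So $\mu\ge1$, a contradiction. Proposition \ref{step} is proved.
\end{case}

\section{Case of two fibrations}\label{s6}
\begin{case}
It remains to treat the case where no divisor on $X$ can be contracted. Then $q=3$ and $\Cl(X)\simeq\ZZ^2$. The two extremal rays of the effective cone define $\PP^2$-fibrations on small modifications of $X$. Let $B_1,B_2$ be their primitive generators and $F_i\sim m_iB_i$ the general fibres. Since $A|_{F_i}$ is a line, $A,B_i$ is a basis of $\Cl(X)$. So $B_1+B_2\sim nA$ for some $n\ge1$.

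An effective divisor has nonnegative degree on $F_1$ and $F_2$, and $h^0(D)\le h^0(D-F_i)+h^0(D|_{F_i})$. Since $h^0(3A)\ge18$, we get
\begin{equation}\label{eight}
h^0(3A-F_i)\ge8.
\end{equation}
So $m_in\le3$. If $m_1n=3$, then $3A-F_1\sim\frac3nB_2$ has $h^0\le4$. If $m_1n=m_2n=2$, then $h^0(3A-F_1)\le3+3$. Up to symmetry, therefore, $n=m_2=1$ and $m:=m_1\in\{1,2\}$.
\end{case}

\begin{case}\textbf{The derivation.}
Grade the Cox ring $\RRR$ so that $B_1=(1,0)$, $B_2=(0,1)$ and $A=(1,1)$. We have $\bigoplus\RRR_{(0,j)}=\CC[t_0,t_1]$. Also $\bigoplus\RRR_{(i,0)}=\CC[s_0,s_1]$, where $s_0,s_1$ have degrees $(1,0)$, $(m,0)$. Indeed, for $m=2$ there is exactly one double fibre, because $\Cl(X)$ is torsion free.

Put $\Lambda:=\CC[s_0,s_1,t_0,t_1]$ and take $w\in\RRR_{(i,1)}\setminus\Lambda$ with $i$ minimal. Each fibre of the first fibration is irreducible, and $t_0/t_1$ is not constant on it. So $p\RRR\cap\Lambda=p\Lambda$ for every homogeneous prime $p\in\CC[s_0,s_1]$. Hence $t_0,t_1,w$ are coordinates on the generic fibre, and $\RRR$ agrees with $\Lambda[w]$ after inverting these primes.

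It follows that $\partial:=J(s_0,s_1,t_0,t_1,\,\cdot\,)$ is a derivation of $\RRR$ with kernel $\Lambda$. It has degree $(m-2,-1)$, so it is locally nilpotent. For homogeneous $\phi\in\Lambda$ we have
\begin{equation}\label{divide}
\phi t_0,\ \phi t_1\in\partial\RRR\quad\Longrightarrow\quad\phi\in\partial\RRR.
\end{equation}
Indeed, if $\partial y_j=\phi t_j$, then $t_1y_0-t_0y_1\in(t_0,t_1)\Lambda$. After changing the $y_j$ by elements of $\Lambda$, this expression vanishes. Then $t_0\mid y_0$ and $\partial(y_0/t_0)=\phi$.
\end{case}

\begin{case}\textbf{Subcase $m=2$.}
The $\CC[t_0,t_1]$-module $\bigoplus_j\RRR_{(1,j)}$ is free of rank $3$, and $\dim\RRR_{(1,3)}\ge8$ by \eqref{eight}. If $i>1$, it must have two generators of degree $(1,2)$. Then $\partial$ maps their span onto $\RRR_{(1,1)}=\langle s_0t_0,s_0t_1\rangle$. By \eqref{divide}, $s_0\in\partial\RRR_{(1,1)}=0$, which is absurd. So $i=1$, and we may assume that $\partial w=s_0$.

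Thus $\operatorname{Spec}\RRR\to\operatorname{Spec}\Lambda[w]$ contracts no divisor other than $s_0=0$. Hence $\RRR[1/s_0]=\Lambda[w][1/s_0]$. The two rings differ, because $\dim\Lambda[w]_{(1,3)}=7$. So the kernel of $\CC[s_1,t_0,t_1,w]\to\RRR/(s_0)$ is nonzero. As $s_1,t_0,t_1$ remain independent, it is generated by one irreducible polynomial $\phi$. Write $\phi=s_0w'$.

Choose a variable $\xi$ with $\phi_\xi\ne0$. The Jacobian of $s_0$, $w'$ and the other three variables is $\pm\phi_\xi$, which is prime to $s_0$. So $\CC[s_1,t_0,t_1,w,w']/(\phi)$ embeds in $\RRR/(s_0)$. Therefore $\RRR=\Lambda[w,w']/(s_0w'-\phi)$.

By \eqref{eight}, $w'$ has degree $(1,j)$ with $j\le3$. So $\phi=a(t)w^2+s_1b(t)$ with $a,b\ne0$, and $j\ge2$. If $j=3$, setting $s_0=t_0=t_1=w=0$ gives a surjection $R(X)\to\CC[s_1w']$, contrary to \eqref{nopoint}. So $j=2$ and $X$ is $U_1$ or $U_2$, contrary to the choice of $X$.
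\end{case}

\begin{case}\textbf{Subcase $m=1$.}
If $i=1$, then $\partial w$ is a nonzero constant, $\RRR=\Lambda[w]$, and $X$ is the nodal quadric. So $i>1$ and $\RRR_{(1,1)}=\Lambda_{(1,1)}$. Then $h_2=10+\sigma$ by \eqref{RR}, and $\sigma\ge1$ by Theorem \ref{sano}. Hence $T:=\partial\RRR_{(2,2)}$ is a space of bilinear forms of dimension $\sigma+1$.

Suppose that $\sigma\ge2$. If $T$ were a nondegenerate hyperplane, then $t_0T+t_1T=\Lambda_{(1,2)}$, and \eqref{divide} would give $T=\Lambda_{(1,1)}$. So we may assume that $T$ contains $s_0t_0$, $s_0t_1$, $s_1t_0$. By \eqref{divide} and its symmetric form, we can choose $w,w'$ of degrees $(2,1)$, $(1,2)$ with $\partial w=s_0$ and $\partial w'=t_0$.

Then $\phi:=t_0w-s_0w'$ lies in $\Lambda$. It is not in $(s_0,t_0)\Lambda$, since $1\notin\partial\RRR$. So $s_0,t_0$ is a regular sequence in $\Lambda[w,w']/(t_0w-s_0w'-\phi)$. This ring agrees with $\RRR$ after inverting $s_0$ or $t_0$, hence it equals $\RRR$. We obtain a surjection $R(X)\to\CC[ww']$, contrary to \eqref{nopoint}.

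So $\sigma=1$, and the only non-Gorenstein point $P\in X$ is a cyclic quotient. Let $G$ be the divisor obtained by blowing up the section $t_0=t_1=0$ of the first fibration. The functions $s_0/s_1$ and $t_0/t_1$ are algebraically independent on $G$.

Every $y\in\RRR_{(j,j)}$, $j>0$, vanishes on this section. Otherwise $y$ contains $w^j$, and $\partial^{j-1}y\in\RRR_{(1,1)}$ is not killed by $\partial$. So $\HHH$ has multiplicity $3\theta>0$ along the section. By Lemma \ref{contr}, $a(G,X)=1-3\theta<1$, so $G$ lies over $P$. Each divisor $\{s_it_j=0\}\subset X$ has multiplicity $1-\theta<1$ along $G$.

The divisors of discrepancy $<1$ over a point $\frac1r(1,-1,b)$, with coordinates $\xi,\eta,\zeta$, are monomial valuations with $v_G(\xi)+v_G(\eta)=1$. Consider the initial forms of local equations of the $s_i$ and $t_j$. Each of the two pairs involves $\xi$ or $\eta$, because its ratio is not constant on $G$. Since $v_G(s_i)+v_G(t_j)<1$, it cannot happen that one pair involves $\xi$ and the other $\eta$. So all four initial forms lie in $\CC[\xi,\zeta]$, or all lie in $\CC[\eta,\zeta]$. Then $s_0/s_1$ and $t_0/t_1$ are algebraically dependent on $G$. This contradiction completes the proof of Theorem \ref{main}.
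\end{case}

\end{document}
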